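\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist{nosep}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Lo}{\Lambda^{\circ}}

\title{A Short Proof of the Max-Min Characterization of\\
Level-Strategyproof Belief Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laraki and Varloot showed that a method for pooling probability distributions over an
ordered set of outcomes is level-strategyproof (Level-SP) exactly when it is given by a
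max-min formula with phantom functions. Their proof reduces the problem to
one-dimensional voting and then invokes Moulin's theorem. We show that both stages can
be replaced by one observation: whether the pooled probability of a level event reaches a
given height depends only, and monotonically, on the set of experts whose probabilities
reach that height. We obtain (1) a self-contained, one-page proof of the characterization,
for any number of experts and any Borel set of real outcomes; (2) the median formula and
the characterization of the weighted-proportional-cumulative, from the same observation;
(3) an exact description of the phantom functions for which the formula always returns a
probability distribution.
\end{abstract}

\section{Introduction.}

This paper concerns the pooling of probabilistic forecasts when the experts may behave
strategically and cannot be paid for accuracy. It gives a short proof, starting from the
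axiom alone, of the theorem of Laraki and Varloot \cite{LV} that describes all
level-strategyproof methods.

Suppose, for example, that an agency asks several hydrologists for the distribution of the
highest flood of the coming century. Its decision will turn on the probability that the
water stays below a certain mark. Level-strategyproofness (Level-SP) demands that,
wherever the mark is placed, no hydrologist can draw the pooled probability towards their
own estimate by lying. The main theorem of \cite{LV} says that the methods with this
property apply, at each mark, a max-min formula to the experts' cumulative distributions
and to some fixed \emph{phantom functions}.

The proof in \cite{LV} has two stages. The first shows that the output at a given level
is a monotone function of the inputs at that level only. The second applies to this
function Moulin's characterization \cite{M} of the one-dimensional strategyproof rules.
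Most of the work is in Moulin's theorem, which he proved by induction on the number of
voters. Jennings, Laraki, Puppe and Varloot \cite{JLPV} derive it from two intermediate
case-by-case representations. It also follows from Marichal's theory of median
decompositions \cite{Mar}. Savaglio and Vannucci \cite{SV} extend it to bounded
distributive lattices, and Yu \cite{Yu} has recently used a two-stage argument of the
same kind for the aggregation of intervals.

Our argument comes from another tradition, in which a collective choice is split into
yes-or-no questions. Barber\`a, Gul and Stacchetti \cite{BGS} describe strategyproof
rules by winning coalitions. Nehring and Puppe \cite{NP} link strategyproofness to
\emph{monotonicity in properties}, and Lemma \ref{support} below is the counterpart of
that condition for cumulative distributions; see also Dietrich and List \cite{DL} for
judgment aggregation. Recovering a max-min expression from the heights it reaches is
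familiar from the Sugeno integral \cite{Su} and from stack filters \cite{WCG}. Changing
the reports one at a time is a standard device, used in \cite{LV} too, and we borrow from
\cite{LV} the Dirac profiles that give the regularity of the phantom functions. None of
these ingredients is ours. The point of this paper is that, applied directly to the
cumulative distributions, they make both stages of the earlier proof unnecessary.

\medskip
\noindent\textbf{The paper contributes the following:}
\begin{itemize}
\item We prove the max-min characterization \cite[Theorem 1]{LV} in full, including its
regularity, boundary and unanimity clauses, without using any earlier characterization.
\item We deduce the median formula \cite[Theorem 2]{LV} by a count, and we recover the
characterization of the weighted-proportional-cumulative \cite[Theorem 6]{LV}.
\item As a complement, we determine which phantom functions define a method when the
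outcome set is an arbitrary Borel set.
\end{itemize}
\medskip

The idea is easy to state. Suppose that one expert, by changing their report, takes the
pooled probability from at least $t$ to less than $t$. Level-SP forces this expert's own
probability to have gone from at least $t$ to less than $t$. So each height $t$ is the
subject of a monotone yes-or-no vote, and the max-min formula records the results of all
these votes.

Section \ref{model} fixes the model. Section \ref{main} proves the max-min and median
formulas and does not depend on anything that follows it. Section \ref{existence}
identifies the phantom functions that define a method, with the proof in the appendix.
Section \ref{application} treats the weighted-proportional-cumulative, and Section
\ref{comparing} compares our proof with the earlier ones.

\section{Model and axioms.}\label{model}

\subsection{Distributions and aggregation functions.}

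We work in the model of \cite{LV}. The experts form the set $N=\{1,\dots,n\}$, with
$n\ge1$, and the outcomes form a nonempty Borel set $\Lambda\subseteq\mathbb R$. If
$\Lambda$ has a greatest element, we call it $M$ and put $\Lo=\Lambda\setminus\{M\}$.
Otherwise we put $\Lo=\Lambda$. Limits and right continuity are understood within
$\Lambda$.

Let $\mathcal P$ be the set of Borel probability distributions on $\Lambda$, and let
$\delta_a$ be the Dirac mass at $a$. Each $p\in\mathcal P$ is determined by its
cumulative distribution function (CDF) $P(a)=p(\{x\in\Lambda:x\le a\})$, $a\in\Lambda$.
A CDF is weakly increasing and right continuous. It equals $1$ at $M$ if $M$ exists, and
tends to $1$ at $\sup\Lambda$ otherwise. It tends to $0$ at $\inf\Lambda$ if
$\inf\Lambda\notin\Lambda$.

A \emph{probability aggregation function} (PAF) is a map
$\psi:\mathcal P^N\to\mathcal P$. We identify a profile $\bp$ with its profile of CDFs
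$\bP=(P_1,\dots,P_n)$ and write $\Psi(\bP)$ for the CDF of $\psi(\bp)$. The PAF is
\emph{unanimous} if $\psi(p,\dots,p)=p$ for all $p$, and \emph{anonymous} if permuting
the reports never changes the output.

\subsection{Level-strategyproofness.}

\begin{axiom}[Level-SP \cite{LV}]
For every $a\in\Lambda$, every $i\in N$ and all profiles $\bP,\bP'$ that differ at most
in the report of $i$,
\[
P_i(a)<\Psi(\bP)(a)\ \Rightarrow\ \Psi(\bP')(a)\ge\Psi(\bP)(a),
\qquad
P_i(a)>\Psi(\bP)(a)\ \Rightarrow\ \Psi(\bP')(a)\le\Psi(\bP)(a).
\]
\end{axiom}

In contrapositive form: an expert who can lower the output at $a$ has
$P_i(a)\ge\Psi(\bP)(a)$, and an expert who can raise it has $P_i(a)\le\Psi(\bP)(a)$.

\subsection{Phantom systems.}

\begin{definition}[Phantom system]
A \textbf{phantom system} is a family $(f_S)_{S\subseteq N}$ of weakly increasing, right
continuous functions $f_S:\Lambda\to[0,1]$ such that:
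\begin{enumerate}[label=(\roman*)]
\item $f_S\le f_{S'}$ whenever $S\subseteq S'$;
\item $f_N(M)=1$ if $M$ exists, and $\lim_{a\to\sup\Lambda}f_N(a)=1$ otherwise;
\item $\lim_{a\to\inf\Lambda}f_\emptyset(a)=0$ if $\inf\Lambda\notin\Lambda$.
\end{enumerate}
It is \textbf{normalized} if $M$ does not exist, or if $f_S(M)=\sup_{a\in\Lo}f_S(a)$ for
all $S\ne N$ (an empty supremum being $0$).
\end{definition}

Normalization only fixes values that have no effect on the method, since every CDF equals
$1$ at $M$ (see Remark \ref{top}). To a family $(f_S)$ we attach the max-min expression
\[
\Phi_f(\bP)(a)=\max_{S\subseteq N}\ \min\Bigl(f_S(a),\ \min_{i\in S}P_i(a)\Bigr),
\]
in which a minimum over no experts is $1$.

\section{A direct characterization of the Level-SP methods.}\label{main}

We call a number $t\in(0,1]$ a \emph{height}. Two numbers in $[0,1]$ that reach the same
heights are equal. The \emph{supporters} of $t$ at the level $a$ are the members of
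\[
N_t(\bP,a)=\{i\in N: P_i(a)\ge t\}.
\]

\begin{lemma}[Keeping the supporters keeps the height]\label{support}
Let $\psi$ be Level-SP. If $\Psi(\bP)(a)\ge t$ and $N_t(\bP,a)\subseteq N_t(\bQ,a)$, then
$\Psi(\bQ)(a)\ge t$.
\end{lemma}

\begin{proof}
Turn $\bP$ into $\bQ$ one expert at a time. If the conclusion fails, the move of some
expert $i$ takes the output at $a$ from a value $y\ge t$ to a value $x<t$. Just before
this move, $i$ can lower the output, so $P_i(a)\ge y\ge t$. Just after it, $i$ can raise
the output by moving back, so $Q_i(a)\le x<t$. Hence $i$ belongs to $N_t(\bP,a)$ but not
to $N_t(\bQ,a)$, a contradiction.
\end{proof}

\begin{theorem}[Max-min formula]\label{maxmin}
A PAF $\psi$ is Level-SP iff there is a phantom system $f$ such that $\Psi=\Phi_f$. In
that case exactly one such system is normalized, and $\psi$ is unanimous iff this system
has $f_\emptyset\equiv0$ and $f_N\equiv1$.
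\end{theorem}

\begin{proof}
Call a profile \emph{$S$-extreme at $a$} if $P_i(a)=1$ for $i\in S$ and $P_i(a)=0$ for
$i\notin S$. At such a profile the supporters of every height form the set $S$. For $a<b$
in $\Lambda$, let $\bD^S_{a,b}$ be the profile in which the members of $S$ report
$\delta_a$ and the others report $\delta_b$. It is $S$-extreme at every point of
$\Lambda\cap[a,b)$.

\smallskip
\noindent$\Rightarrow$: Let $\psi$ be Level-SP.

\emph{The phantoms.} Fix $a\in\Lo$. If $\bP$ is $S$-extreme and $\bQ$ is $S'$-extreme at
$a$, with $S\subseteq S'$, then Lemma \ref{support} gives
$\Psi(\bP)(a)\le\Psi(\bQ)(a)$. So all the $S$-extreme profiles give the same output at
$a$. We call it $f_S(a)$, and (i) holds at $a$.

\emph{The formula.} Take any profile $\bP$ and any height $t$, and let $T=N_t(\bP,a)$. A
$T$-extreme profile has the same supporters of $t$ as $\bP$. Lemma \ref{support}, used in
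both directions, gives
\begin{equation}\label{vote}
\Psi(\bP)(a)\ge t\iff f_T(a)\ge t .
\end{equation}
In $\Phi_f(\bP)(a)$, the term indexed by $S$ reaches $t$ iff $S\subseteq T$ and
$f_S(a)\ge t$. So (i) alone implies
\begin{equation}\label{read}
\Phi_f(\bP)(a)\ge t\iff f_T(a)\ge t .
\end{equation}
Therefore $\Psi(\bP)(a)=\Phi_f(\bP)(a)$.

\emph{Regularity.} For all $a<b$ in $\Lambda$, the function $f_S$ agrees on
$\Lambda\cap[a,b)$ with the CDF $\Psi(\bD^S_{a,b})$. Hence it is weakly increasing and
right continuous on $\Lo$. If $M$ exists, put $f_N(M)=1$ and $f_S(M)=\sup_{\Lo}f_S$ for
$S\neq N$. This preserves these two properties and (i), and at $M$ the formula reads
$1=1$. Finally, the formula and (i) give $f_\emptyset\le\Psi(\bP)\le f_N$. Since
$\Psi(\bP)$ is a CDF, (ii) and (iii) follow.

\smallskip
\noindent$\Leftarrow$: Let $\Psi=\Phi_f$. Fix a level $a$, an expert $i$ and the other
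reports. Separating the coalitions that omit $i$ from those that contain $i$, we can
write the output at $a$ as $h(r)=\max(A,\min(B,r))$, where $r=P_i(a)$ and $A,B$ do not
depend on the report of $i$. All the values of $h$ lie between $A$ and $\max(A,B)$. If
$r<h(r)$, then $h(r)=A$, so $i$ cannot lower the output. If $r>h(r)$, then
$\min(B,r)=B$ and $h(r)=\max(A,B)$, so $i$ cannot raise it.

\smallskip
\noindent\emph{Uniqueness and unanimity.} For any phantom system, \eqref{read} shows that
$\Phi_f(\bP)(a)=f_S(a)$ when $\bP$ is $S$-extreme at $a$. So $\psi$ determines $f$ on
$\Lo$, and (ii) and normalization determine it at $M$. If $\psi$ is unanimous, the
unanimous profiles $\bD^\emptyset_{a,b}$ and $\bD^N_{a,b}$ give $f_\emptyset=0$ and
$f_N=1$ on $\Lo$, and hence on $\Lambda$. Conversely, if $f_\emptyset\equiv0$ and
$f_N\equiv1$, then at the profile $(P,\dots,P)$ no term of $\Phi_f$ exceeds $P(a)$, and
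the term indexed by $N$ equals $P(a)$.
\end{proof}

The anonymous case needs only a count.

\begin{theorem}[Median formula]\label{median}
A PAF $\psi$ is Level-SP and anonymous iff there are functions $f_0,\dots,f_n$ such that
$(f_{\#S})_{S\subseteq N}$ is a phantom system and, for all $\bP$ and $a$,
\[
\Psi(\bP)(a)=\operatorname{median}\bigl(P_1(a),\dots,P_n(a),f_0(a),\dots,f_n(a)\bigr).
\]
The system can be taken normalized, and then $\psi$ is unanimous iff $f_0\equiv0$ and
$f_n\equiv1$.
\end{theorem}

\begin{proof}
Let $f_0\le\dots\le f_n$ and $k=\#N_t(\bP,a)$. The median reaches $t$ iff at least $n+1$
of its $2n+1$ entries do. This happens iff at least $n+1-k$ phantoms reach $t$, that is,
iff $f_k(a)\ge t$. By \eqref{read}, the median is therefore the max-min expression of the
family $(f_{\#S})$.

If $\psi$ is Level-SP and anonymous and $\#S=\#S'$, then an $S$-extreme profile can be
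permuted into an $S'$-extreme one. So its normalized system depends on $S$ only through
$\#S$. Conversely, the median is symmetric in the reports. Theorem \ref{maxmin} gives
everything else.
\end{proof}

\begin{remark}\label{top}
The unanimity clause is stated in \cite{LV} without mention of normalization. When $M$
exists, some convention of this kind is needed. For $\Lambda=\{0,1\}$ and $n=1$, the
system with $f_N\equiv1$, $f_\emptyset(0)=0$ and $f_\emptyset(1)=1$ represents the
identity, which is unanimous.
\end{remark}

\begin{remark}
For every phantom system, \eqref{read} can be rewritten as
\begin{equation}\label{curve}
\Phi_f(\bP)(a)=\sup\bigl\{y\in[0,1]:\ f_{\{i\,:\,P_i(a)\ge y\}}(a)\ge y\bigr\}.
\end{equation}
This is the curve representation of \cite{JLPV}, applied at each level.
\end{remark}

\section{Characterizing the phantom systems that define a method.}\label{existence}

Theorem \ref{maxmin} starts from a PAF. One may also start from a phantom system $f$ and
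ask whether $\Phi_f(\bP)$ is a CDF for every $\bP$. If it is, we say that $f$
\emph{defines a PAF}, and this PAF is Level-SP by Theorem \ref{maxmin}.

The answer can be negative. Let $\Lambda=\{0\}\cup(1,2]$, and let every $f_S$ be the
indicator function of $(1,2]$. This is a phantom system, and $\Phi_f(\bP)$ is the same
indicator function. A distribution with that CDF would give mass $1$ to each of the
intervals $(1,1+1/k]$, whose intersection is empty. Thus the description of CDFs in
\cite[Lemma 3]{LV}, which is correct for closed sets and for intervals, does not extend
to all Borel sets. The missing condition is the following.

\begin{definition}[Admissible function]
A weakly increasing function $g:\Lambda\to[0,1]$ is \textbf{admissible} if, for
Lebesgue-almost every $t\in(0,1)$, the set $\{g\ge t\}=\{a\in\Lambda:g(a)\ge t\}$ is
empty, is equal to $\Lambda$, or has a least element.
\end{definition}

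\begin{theorem}[Existence]\label{exist}
A phantom system defines a PAF iff all its functions are admissible. This is always the
case if $\Lambda$ is closed, if $\Lambda$ is an interval, or if the functions are
constant. In the last case, if also $f_\emptyset\equiv0$, the PAF satisfies
$\psi(\bp)(E)\le\sum_{i\in N}p_i(E)$ for every Borel set $E\subseteq\Lambda$.
\end{theorem}

\begin{proof}
See Appendix \ref{appendix}.
\end{proof}

\section{Application: the weighted-proportional-cumulative.}\label{application}

Fix weights $w_i\ge0$ that sum to $1$, and write $w(S)=\sum_{i\in S}w_i$. We recall two
more axioms from \cite{LV}.

\begin{axiom}[Weighted proportionality]
$\psi(\delta_{a_1},\dots,\delta_{a_n})=\sum_iw_i\delta_{a_i}$ for all
$a_1,\dots,a_n\in\Lambda$.
\end{axiom}

\begin{axiom}[Certainty preservation]
If a Borel set $E$ has $p_i(E)=0$ for all $i$, then $\psi(\bp)(E)=0$.
\end{axiom}

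\begin{theorem}[Weighted-proportional-cumulative]\label{prop}
Exactly one PAF is Level-SP and weighted proportional. It preserves certainty, and
\[
\Psi(\bP)(a)=\sup\Bigl\{y\in[0,1]:\ \sum_{i\,:\,P_i(a)\ge y}w_i\ge y\Bigr\}.
\]
\end{theorem}

\begin{proof}
If $\psi$ has both properties, the profile $\bD^S_{a,b}$ gives $f_S(a)=w(S)$ for every
$a\in\Lo$. By Theorem \ref{maxmin}, there is at most one such $\psi$.

Conversely, by Theorem \ref{exist}, the constant system $f_S\equiv w(S)$ defines a
Level-SP PAF that preserves certainty. Its formula is \eqref{curve}. The profile
$(\delta_{a_1},\dots,\delta_{a_n})$ is $S$-extreme at $a$ for $S=\{i:a_i\le a\}$. So the
output at $a$ is $w(S)$, which is the value at $a$ of the CDF of $\sum_iw_i\delta_{a_i}$.
\end{proof}

\section{Comparing the proof with the earlier ones.}\label{comparing}

When $\Lambda=\{0,1\}$, a distribution is a single number $P(0)\in[0,1]$, and Level-SP is
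the uncompromisingness of Border and Jordan \cite{BJ}. Theorems \ref{maxmin} and
\ref{median} then become Moulin's two formulas for uncompromising rules on $[0,1]$. A
fair comparison must therefore count the proof of Moulin's theorem, which \cite{LV} cites
and which Section \ref{main} contains.

The shortest earlier route that we know goes as follows.
\begin{enumerate}
\item Pass through the experts one at a time to obtain, at each level, a rule $g$ on
$[0,1]^N$, as in \cite{LV}.
\item Check that $g(r)=\operatorname{median}(g(0,r_{-i}),r_i,g(1,r_{-i}))$ for every $i$.
\item Show by induction on the variables that $g$ is a lattice polynomial, put it in
disjunctive normal form, and identify its coefficients, as in \cite{Mar}.
\item Prove the regularity of the phantoms.
\end{enumerate}
In our proof, the pass through the experts that is spent on step 1 yields Lemma
\ref{support}, and with it the formula. Steps 2 and 3 disappear, and no rule on $[0,1]^N$
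is introduced. Step 4 uses the profiles that already serve to define the phantoms.

The route through \cite{JLPV} replaces steps 2 and 3 by two case-by-case representations,
from which the max-min and curve formulas are then deduced. Here the curve formula, in
the form \eqref{vote}, comes first and needs no distinction of cases. Finally, the
theorem of \cite{SV} concerns bounded lattices, whereas the lattice of CDFs is unbounded
when, for instance, $\Lambda=\mathbb R$.

\section{Conclusion.}

A Level-SP method holds one monotone yes-or-no vote for each level and each height. The
max-min formula, the median formula and the weighted-proportional-cumulative all come
from reading off the results of these votes. Lemma \ref{support} uses neither the
structure of the outcome set nor the richness of the set of reports. It should therefore
remain useful for the multidimensional extension proposed in \cite{LV}, where the open
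point is the compatibility of the votes held on different events.

\appendix
\section{Proof of the existence theorem.}\label{appendix}

Let $U$ be a random variable uniformly distributed on $(0,1)$.

\begin{lemma}[Quantiles]\label{quantile}
A weakly increasing $G:\Lambda\to[0,1]$ is a CDF iff $\{G\ge t\}$ has a least element
$q_G(t)$ for almost every $t\in(0,1)$. The corresponding distribution is then the law of
$q_G(U)$.
\end{lemma}

\begin{proof}
$\Leftarrow$: The function $q_G$ is weakly increasing, hence measurable, and
$q_G(t)\le a$ iff $t\le G(a)$. So $q_G(U)$ takes its values in $\Lambda$ and has CDF $G$.

$\Rightarrow$: Let $G$ be the CDF of $p\in\mathcal P$, and let
$q(t)=\min\{x\in\mathbb R:p(\Lambda\cap(-\infty,x])\ge t\}$ be the usual quantile
function of $p$. Since $q(U)$ has law $p$, we have $q(t)\in\Lambda$ for almost every $t$.
For these $t$, the point $q(t)$ is the least element of $\{G\ge t\}$.
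\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
$\Leftarrow$: Suppose that every $f_S$ is admissible. Fix $\bP$ and let $G=\Phi_f(\bP)$,
a weakly increasing function. For $t\in(0,1)$,
\begin{equation}\label{sets}
\{G\ge t\}=\bigcup_{S\subseteq N}\Bigl(\{f_S\ge t\}\cap\bigcap_{i\in S}\{P_i\ge t\}\Bigr).
\end{equation}
The sets $\{f_S\ge t\}$ and $\{P_i\ge t\}$ are upward closed in $\Lambda$, so they form a
finite chain under inclusion, and $\{G\ge t\}$ is one of them. Hence, for almost every
$t$, it is empty, is equal to $\Lambda$, or has a least element. Moreover,
\[
\min(f_N,P_1,\dots,P_n)\le G\le\max(f_\emptyset,P_1,\dots,P_n).
\]
By (ii), the set $\{G\ge t\}$ is not empty. By (iii), it can equal $\Lambda$ only if
$\Lambda$ has a least element. Lemma \ref{quantile} shows that $G$ is a CDF.

\smallskip
$\Rightarrow$: Suppose that $f$ defines a PAF, and fix $S$. Take $a<c$ in $\Lo$ and $b>c$
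in $\Lambda$. The CDF $H=\Phi_f(\bD^S_{a,b})$ agrees with $f_S$ on $\Lambda\cap[a,c]$. So
$\{f_S\ge t\}=\{H\ge t\}$ for every $t\in(f_S(a),f_S(c)]$, and by Lemma \ref{quantile}
this set has a least element for almost every such $t$.

Choose a countable set $Z\subseteq\Lo$ such that each point of $\Lo$ lies weakly between
two points of $Z$. If $\{f_S\ge t\}$ is none of $\emptyset$, $\Lambda$ and $\{M\}$, then
it omits some $a\in Z$ and contains some $c\in Z$. Then $a<c$ and
$t\in(f_S(a),f_S(c)]$. As there are only countably many pairs $(a,c)$, the function $f_S$
is admissible.

\smallskip
\emph{The special cases.} Constant functions are clearly admissible. Now let $\Lambda$ be
closed or an interval. If $\{f_S\ge t\}$ is neither empty nor $\Lambda$, it is bounded
below by a point of $\Lambda$. Its infimum therefore lies in $\Lambda$, and belongs to
the set by right continuity.

Finally, let the $f_S$ be constant, with $f_\emptyset\equiv0$. By (ii), $f_N\equiv1$. In
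\eqref{sets} there remain only the intersections $\bigcap_{i\in S}\{P_i\ge t\}$ with
$f_S\ge t$. The coalition $N$ occurs among these and $\emptyset$ does not, so
$\{G\ge t\}=\{P_i\ge t\}$ for some $i$ depending on $t$. Thus $q_G(U)$ is almost surely
one of $q_{P_1}(U),\dots,q_{P_n}(U)$, and a union bound gives
$\psi(\bp)(E)\le\sum_ip_i(E)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BGS} S. Barber\`a, F. Gul and E. Stacchetti. Generalized median voter schemes
and committees. \emph{Journal of Economic Theory} 61 (1993), 262--289.

\bibitem{BJ} K. C. Border and J. S. Jordan. Straightforward elections, unanimity and
phantom voters. \emph{Review of Economic Studies} 50 (1983), 153--170.

\bibitem{DL} F. Dietrich and C. List. Strategy-proof judgment aggregation.
\emph{Economics and Philosophy} 23 (2007), 269--300.

\bibitem{JLPV} A. B. Jennings, R. Laraki, C. Puppe and E. M. Varloot. New
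characterizations of strategy-proofness under single-peakedness. \emph{Mathematical
Programming} (2023), doi:10.1007/s10107-023-02010-x. Our description follows
arXiv:2102.11686.

\bibitem{LV} R. Laraki and E. Varloot. Level-strategyproof belief aggregation and
application to majority judgment under uncertainty. arXiv:2108.04705. Conference version:
Level-strategyproof belief aggregation mechanisms, \emph{ACM EC} 2022. Statement numbers
refer to the arXiv text.

\bibitem{Mar} J.-L. Marichal. Weighted lattice polynomials. arXiv:0706.0570.

\bibitem{M} H. Moulin. On strategy-proofness and single peakedness. \emph{Public Choice}
35 (1980), 437--455.

\bibitem{NP} K. Nehring and C. Puppe. The structure of strategy-proof social choice.
Part I: General characterization and possibility results on median spaces. \emph{Journal
of Economic Theory} 135 (2007), 269--305.

\bibitem{SV} E. Savaglio and S. Vannucci. Strategy-proofness and single peakedness in
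bounded distributive lattices. arXiv:1406.5120.

\bibitem{Su} M. Sugeno. \emph{Theory of fuzzy integrals and its applications}. PhD
thesis, Tokyo Institute of Technology, 1974.

\bibitem{WCG} P. D. Wendt, E. J. Coyle and N. C. Gallagher. Stack filters. \emph{IEEE
Transactions on Acoustics, Speech, and Signal Processing} 34 (1986), 898--911.

\bibitem{Yu} H. Yu. Strategy-proof interval aggregation. arXiv:2610.08435, 2026.

\end{thebibliography}

\end{document}
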